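\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lipschitz non-extension between Heisenberg groups]{An elementary proof of Lipschitz non-extension between Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Lang and Pansu showed that for odd $n$ the pair of Heisenberg groups $(\H^n,\H^n)$ fails to have the Lipschitz extension property. We give a short proof that uses neither Pansu's differentiability theorem nor degree theory. The map that cannot be extended is the identity on a ball and zero outside a larger ball.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about two metric spaces $X$ and $Y$ is whether Lipschitz maps from subsets of $X$ into $Y$ can be defined on all of $X$. One says that $(X,Y)$ has the {\it Lipschitz extension property} if, for some constant $C$, every $L$-Lipschitz map from a subset of $X$ to $Y$ is the restriction of a $CL$-Lipschitz map $X\to Y$.

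The classical examples are the pairs $(X,\R)$, by McShane~\cite{McShane}, and the pairs of Euclidean spaces, by Kirszbraun~\cite{Kirszbraun}. When the target is the $(2m+1)$-dimensional Heisenberg group $\H^m$ with its Carnot--Carath\'eodory metric, the answer depends on the dimensions. Wenger and Young~\cite{WY} established the property for $(\R^n,\H^m)$ with $n\le m$. Balogh and F\"assler~\cite{BF} showed that it fails for $(\R^n,\H^m)$ and $(\H^n,\H^m)$ with $n>m$.

\medskip
This note gives a new proof of the theorem of Balogh, Lang and Pansu~\cite{BLP}, which includes the case of equal odd indices:

\begin{theorem}\label{main}
For all integers $k\ge 0$ and $n\ge 2k+1$, the Lipschitz extension property fails for the pair $(\H^n,\H^{2k+1})$.
\end{theorem}

The obstruction we use is the one found in~\cite{BLP}: the Jacobian of a smooth contact map of $\H^n$ has the form $\lambda^{n+1}$, so it is nonnegative if $n$ is odd. In~\cite{BLP} this is carried over to Lipschitz maps by means of Pansu's differentiability theorem~\cite{Pansu}, a Sard-type theorem and degree theory. A self-map of a sphere foliated by sub-Riemannian geodesics is then constructed and shown to be Lipschitz and of degree $-1$.

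Our starting point is that there is no need to reverse an orientation. The Jacobian of a compactly supported map has integral zero, so if it is nonnegative, the map cannot be the identity on a ball. We may therefore take the map that is the identity on one ball and zero outside a larger one, which is plainly Lipschitz. Moreover, only one integral now has to be computed, and this can be done by mollification. The tools required are the differentiability of Lipschitz functions of one variable, Stokes' theorem for smooth forms, and standard facts about $L^1$ and $L^\infty$.

Mollification of contact maps is an established technique, going back to Dairbekov~\cite{Dairbekov} and Vodopyanov~\cite{Vodopyanov}. The integral identity we need, Proposition~\ref{integral}, also follows from the much more general approximation theorem of Kleiner, M\"uller and Xie~\cite{KMX}, which rests on Pansu differentiability. The cancellation in formula~\eqref{commutator} is the commutator trick of Constantin, E and Titi~\cite{CET}; see~\cite{HMS} for its use with Heisenberg targets. None of these results is assumed below. What appears to be new is the counterexample, and the elementary route to Theorem~\ref{main} that it allows.

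\medskip
Section 2 fixes the notation and derives the contact condition for Lipschitz maps. Section 3 contains the integral identity, and Section 4 the counterexample and the proof of Theorem~\ref{main}.

\section{The Kor\'anyi metric and horizontal derivatives of Lipschitz maps}

For $z=(x,y)$ and $z'=(x',y')$ in $\R^{2n}=\R^n\times\R^n$, let $\omega(z,z'):=2(y\cdot x'-x\cdot y')$. This is a nondegenerate alternating form. The Heisenberg group $\H^n$ is $\R^{2n}\times\R$ with the product
$$(z,t)\ast(z',t')=\bigl(z+z',\,t+t'+\omega(z,z')\bigr).$$
Integrals are taken over $\H^n$ with respect to Lebesgue measure, which is invariant under left and right translations, and $|\cdot|$ denotes the Euclidean norm. We work with the left invariant Kor\'anyi metric
$$d\bigl((z,t),(z',t')\bigr):=\bigl(|z'-z|^4+|t'-t-\omega(z,z')|^2\bigr)^{1/4}.$$
It is bi-Lipschitz equivalent to the Carnot--Carath\'eodory metric (see~\cite{CDPT}), so this choice does not affect Theorem~\ref{main}.

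Let $e_1,\dots,e_{2n}$ be the standard basis of $\R^{2n}$ and $T:=\partial/\partial t$. The horizontal derivatives of a function $g$ are
$$X_ig(p):=\frac{d}{ds}\Big|_{s=0}\,g\bigl(p\ast(se_i,0)\bigr),\qquad i=1,\dots,2n.$$
On smooth functions $X_i=\partial/\partial z_i+\omega(z,e_i)\,T$. These vector fields are divergence free and satisfy
\begin{equation}\label{bracket}
X_iX_j-X_jX_i=2\,\omega(e_i,e_j)\,T.
\end{equation}

\medskip
Let $F=(u,w)\colon\H^n\to\H^n$ be $L$-Lipschitz, where $u$ takes values in $\R^{2n}$ and $w$ in $\R$. By the definition of $d$,
\begin{equation}\label{lipschitz}
\begin{aligned}
|u(p')-u(p)|&\le L\,d(p,p'),\\
|w(p')-w(p)-\omega(u(p),u(p'))|&\le L^2\,d(p,p')^2.
\end{aligned}
\end{equation}
Take $p'=p\ast(se_i,0)$, so that $d(p,p')=|s|$. The first inequality shows that $u$ is $L$-Lipschitz on each line $s\mapsto p\ast(se_i,0)$. By the theorems of Lebesgue and Fubini, $X_iu$ exists almost everywhere, and $|X_iu|\le L$. The second inequality gives $w(p')-w(p)=\omega(u(p),u(p')-u(p))+O(s^2)$. Hence the horizontal difference quotients of $w$ are locally bounded, and we obtain the {\it contact condition}
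\begin{equation}\label{contact}
X_iw=\omega(u,X_iu)\quad\text{almost everywhere.}
\end{equation}

\section{The Jacobian integral of compactly supported Lipschitz maps}

We begin with two identities for an arbitrary smooth map $F=(u,w)\colon\H^n\to\H^n$. Define a $2n\times2n$ matrix $A$, a row vector $b$ and a function $\lambda$ by
\begin{equation}\label{Abl}
Ae_i:=X_iu,\qquad b_i:=X_iw-\omega(u,X_iu),\qquad \lambda:=Tw-\omega(u,Tu).
\end{equation}
Since $X_ib_j=X_iX_jw-\omega(u,X_iX_ju)-\omega(X_iu,X_ju)$, relation~\eqref{bracket} yields
\begin{equation}\label{curl}
X_ib_j-X_jb_i=2\lambda\,\omega(e_i,e_j)-2\,\omega(Ae_i,Ae_j).
\end{equation}
Next, in the Euclidean Jacobi matrix $DF$, add $\omega(z,e_i)$ times the last column to the $i$-th column for each $i\le 2n$. Then subtract from the last row the linear combination $\omega(u,\cdot)$ of the other rows. This gives
\begin{equation}\label{det}
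\det DF=\det\begin{pmatrix}A&Tu\\ b&\lambda\end{pmatrix}.
\end{equation}

If $F$ satisfies the contact condition $b=0$, then~\eqref{curl} says that $A^\ast\omega=\lambda\omega$. Taking $n$-th exterior powers we get $\det A=\lambda^n$, and so $\det DF=\lambda^{n+1}$. For compactly supported $F$ this function has integral zero by Stokes' theorem. The same conclusion holds without smoothness:

\begin{proposition}\label{integral}
Let $n\ge1$, let $F=(u,w)\colon\H^n\to\H^n$ be a Lipschitz map that equals $0$ outside a compact set, and let $A$ be the matrix with columns $X_1u,\dots,X_{2n}u$. Then there is a compactly supported function $\lambda\in L^\infty$ such that
$$A^\ast\omega=\lambda\omega\quad\text{almost everywhere},\qquad\text{and}\qquad\int\lambda^{n+1}=0.$$
\end{proposition}

\begin{proof}
For $0<\eps\le1$, let $\rho_\eps\ge0$ be the standard Euclidean mollifier on $\R^{2n+1}$ of radius $\eps^2$. It is supported in $\{|q|\le\eps^2\}$ and satisfies $\int\rho_\eps=1$, $\int T\rho_\eps=0$ and $\int|T\rho_\eps|=O(\eps^{-2})$. Integrating coordinatewise, put
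$$F_\eps(p)=(u_\eps(p),w_\eps(p)):=\int F(q\ast p)\,\rho_\eps(q)\,dq=\int F(q)\,\rho_\eps(q\ast p^{-1})\,dq.$$
These maps are smooth and supported in a compact set $K$ independent of $\eps$. Their derivatives are
$$X_iF_\eps(p)=\int (X_iF)(q\ast p)\,\rho_\eps(q)\,dq,\qquad TF_\eps(p)=-\int F(q\ast p)\,T\rho_\eps(q)\,dq,$$
by dominated convergence in the first and the second expression for $F_\eps$, respectively. Let $A_\eps$, $b_\eps$, $\lambda_\eps$ be the quantities~\eqref{Abl} for the map $F_\eps$. We estimate them and then pass to the limit in~\eqref{curl} and~\eqref{det}. All $O$-terms are uniform in $\eps$ and in $p\in K$.

\smallskip
{\it Step 1: the vertical derivatives.} For $p=(z,t)\in K$ and $q=(\zeta,\tau)$ with $|q|\le\eps^2$ we have $p^{-1}\ast q\ast p=(\zeta,\tau+2\omega(\zeta,z))$, so $d(p,q\ast p)=O(\eps)$. By~\eqref{lipschitz},
\begin{equation}\label{increments}
\begin{aligned}
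u(q\ast p)-u(p)&=O(\eps),\\
w(q\ast p)-w(p)-\omega(u(p),u(q\ast p))&=O(\eps^2).
\end{aligned}
\end{equation}
Integrating the first line against $\rho_\eps(q)$, and both lines against $-T\rho_\eps(q)$, we find
\begin{equation}\label{vertical}
u_\eps-u=O(\eps),\qquad Tu_\eps=O(1/\eps),\qquad Tw_\eps-\omega(u,Tu_\eps)=O(1).
\end{equation}
The last expression differs from $\lambda_\eps$ by $\omega(u_\eps-u,Tu_\eps)=O(1)$. Thus $\lambda_\eps=O(1)$.

\smallskip
{\it Step 2: the horizontal derivatives.} The matrix $A$ is bounded and has compact support. By the continuity of translations in $L^1$,
$$\eta(\eps):=\sup_{|q|\le\eps^2}\int|A(q\ast p)-A(p)|\,dp\longrightarrow0\qquad\text{as }\eps\to0.$$
Since $A_\eps(p)=\int A(q\ast p)\,\rho_\eps(q)\,dq$, the matrices $A_\eps$ are uniformly bounded and $\|A_\eps-A\|_{L^1}\le\eta(\eps)$. It follows that $A_\eps^\ast\omega\to A^\ast\omega$ and $\det A_\eps\to\det A$ in $L^1$. Furthermore, the contact condition~\eqref{contact} gives
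\begin{equation}\label{commutator}
\begin{aligned}
b_{\eps,i}(p)&=\int\omega\bigl(u(q\ast p)-u_\eps(p),\,A(q\ast p)e_i\bigr)\,\rho_\eps(q)\,dq\\
&=\int\omega\bigl(u(q\ast p)-u_\eps(p),\,A(q\ast p)e_i-A(p)e_i\bigr)\,\rho_\eps(q)\,dq.
\end{aligned}
\end{equation}
The second equality holds because $u(q\ast p)-u_\eps(p)$ has mean zero with respect to $\rho_\eps(q)\,dq$. This factor is $O(\eps)$ by~\eqref{increments} and~\eqref{vertical}. Integrating over $p\in K$, we obtain
\begin{equation}\label{defect}
\|b_\eps\|_{L^1}=O\bigl(\eps\,\eta(\eps)\bigr).
\end{equation}

\smallskip
{\it Step 3: the limit.} By Step 1, along some sequence $\eps\to0$ the functions $\lambda_\eps$ converge weak-$\ast$ in $L^\infty$ to a function $\lambda$ supported in $K$. Apply~\eqref{curl} to $F_\eps$. The left side tends to $0$ in the sense of distributions, because $b_\eps\to0$ in $L^1$. The right side tends to $2\lambda\,\omega(e_i,e_j)-2\,\omega(Ae_i,Ae_j)$. Therefore $A^\ast\omega=\lambda\omega$, and hence $\det A=\lambda^n$, almost everywhere.

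Now apply~\eqref{det} to $F_\eps$ and expand along the last row. The cofactor of $b_{\eps,i}$ is formed from $2n-1$ columns of $A_\eps$ and the column $Tu_\eps$, so it is $O(1/\eps)$ by~\eqref{vertical}. As $F_\eps$ is smooth and compactly supported, Stokes' theorem and~\eqref{defect} give
$$0=\int\det DF_\eps=\int\lambda_\eps\det A_\eps+O\bigl(\eta(\eps)\bigr).$$
Here $\lambda_\eps\to\lambda$ weak-$\ast$ in $L^\infty$ and $\det A_\eps\to\lambda^n$ in $L^1$. So the right side converges to $\int\lambda^{n+1}$, which must be $0$.
\end{proof}

\section{A Lipschitz map on the complement of a shell}

Consider the sets
$$B:=\{p\in\H^n:d(0,p)\le1\},\qquad E:=\{p\in\H^n:d(0,p)\ge2\},$$
and define $f\colon B\cup E\to\H^n$ by
$$f(p):=p\quad\text{for }p\in B,\qquad f(p):=0\quad\text{for }p\in E.$$
This map is $1$-Lipschitz, since for $p\in B$ and $p'\in E$ we have $d(f(p),f(p'))\le1\le d(p,p')$.

\begin{theorem}\label{non-extension}
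If $n$ is odd, then $f$ is not the restriction of any Lipschitz map $F\colon\H^n\to\H^n$.
\end{theorem}

\begin{proof}
Such a map $F$ would equal $0$ outside a compact set. Let $A$ and $\lambda$ be as in Proposition~\ref{integral}. In the interior of $B$ the matrix $A$ is the identity, so $\lambda=1$ almost everywhere there. Since $n+1$ is even, $\lambda^{n+1}\ge0$ on $\H^n$. Hence $\int\lambda^{n+1}>0$, contradicting the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m=2k+1\le n$. Padding $x$ and $y$ with zeros embeds $\H^m$ isometrically in $\H^n$. The map $f$ constructed above for $\H^m$ is thus a $1$-Lipschitz map from a subset of $\H^n$ to $\H^m$. A Lipschitz extension to $\H^n$, with any constant, would restrict to a Lipschitz extension to $\H^m$, and Theorem~\ref{non-extension} excludes this.
\end{proof}

\begin{remark}
As in~\cite{BLP}, the domain of the counterexample can be taken compact: it suffices to restrict $f$ to the two spheres $\partial B\cup\partial E$. Indeed, given a Lipschitz extension of this restriction, replace it by $f$ on $B\cup E$. The resulting map is still Lipschitz, because the Carnot--Carath\'eodory metric is a length metric and every curve from $B\cup E$ to its complement meets one of the spheres.
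\end{remark}

We close with a comment on the pairs $(\H^{2k},\H^{2k})$, which were left open in~\cite{BLP}. Proposition~\ref{integral} holds for them as well, but $\lambda^{2k+1}$ need not have a sign, so it gives no contradiction. We do not know whether the map $f$ has a Lipschitz extension in this case.

\end{document}
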